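\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbf R}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title[The sharp gap condition on cylindrical ends]
{The sharp spectral gap condition for Schr\"odinger operators on
cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

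\begin{abstract}
We show that, on a manifold with cylindrical ends, the solutions of
$\Delta u+Vu=0$ with a given exponential growth rate form a finite
dimensional space for every complex potential with $|V|\leq K$ if and only
if each cross-section has a spectral gap of length at least $2K$. On a full
cylinder we find, for every cross-section and every $K$, the exact maximal
number of independent solutions that vanish at infinity.

The gap hypothesis in the theorem of Colding, De Lellis and Minicozzi cannot
be dropped for real potentials either: on $\TT^4\times\RR$ there is a real
potential, with all derivatives bounded, for which zero is an eigenvalue of
infinite multiplicity. In contrast, for a generic real potential no
nontrivial solution vanishes at infinity, whatever the cross-sections are.
\end{abstract}

\maketitle

\section{Introduction}

The infinitesimal deformations of a solution to a geometric variational
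problem often form the kernel of a Schr\"odinger operator. On a closed
manifold this kernel is finite dimensional. On a non-compact manifold the
potential need not have a limit at infinity, and the usual Fredholm theory
then says nothing. Motivated by Jacobi fields on the leaves of minimal
laminations, Colding, De Lellis and Minicozzi, \cite{CDM}, proved finite
dimensionality on manifolds with cylindrical ends under a hypothesis on the
spectrum of the cross-sections. We will find the exact hypothesis that is
needed.

Let $M$ be a connected complete $(n+1)$-dimensional Riemannian manifold that
is the union of a compact domain $\Omega$ and finitely many ends
$E_1,\dots,E_k$. Each $E_i$ is isometric to $N_i\times[0,\infty)$, with
$N_i$ closed and connected, and has coordinates $(\theta,t)$. A potential is
a bounded measurable function $V$, which may be complex valued unless we say
that it is real. Let $H_\alpha=H_\alpha(V)$ be the space of solutions of
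$\Delta u+Vu=0$ with $\e^{-\alpha r}u\to0$ at infinity, where $r$ is the
distance to a fixed point.

Write $0=\lambda_0<\lambda_1\leq\cdots$ for the eigenvalues of $-\Delta_N$
on a cross-section $N$, counted with multiplicity. We call
$\lambda_j-\lambda_{j-1}$ the $j$-th gap. The main theorem of \cite{CDM}
assumes that every cross-section has unbounded gaps. It states that
$H_\alpha$ is then finite dimensional when $V$ is bounded and Lipschitz, and
that $H_0=\{0\}$ for a dense set of such $V$. The Lipschitz assumption is
removed there for round spheres and Zoll surfaces.\footnote{When $n=1$, more
general ends are allowed in \cite{CDM} and are reduced to product ends by a
conformal change. We consider only product ends.}

For $K>0$, set
\begin{equation}
 m(N,K)=\min\,\{m\geq1 \mid \lambda_m-\lambda_{m-1}\geq 2K\}\,,
\end{equation}
with $m(N,K)=\infty$ if there is no such gap. Our main result is the
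following.

\begin{Thm}\label{t:main}
Let $M$ be as above and let $K>0$.
\begin{enumerate}
\item If $m(N_i,K)<\infty$ for every $i$, then there is a constant
$C=C(M,K)$ so that
\[
 \dim H_\alpha(V)\leq C\,(1+\alpha)^n
\]
for all $\alpha\geq0$ and all potentials with $|V|\leq K$.
\item If $m(N_i,K)=\infty$ for some $i$, then there is a smooth potential
with $|V|\leq K$ and $\dim H_0(V)=\infty$.
\end{enumerate}
In particular, $H_\alpha(V)$ is finite dimensional for all $\alpha$ and all
bounded $V$ if and only if every cross-section has unbounded gaps.
\end{Thm}

In (1) the potential needs no regularity, and a single gap controls all
growth rates, including those far above the gap. The exponent $n$ is
attained by $V=0$ on $N\times\RR$, by Weyl's law. On a full cylinder we can
also determine the best bound for $H_0$.

\begin{Thm}\label{t:exact}
For every closed connected $N$ and every $K>0$, on $M=N\times\RR$ we have
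\begin{equation}
 \max_{|V|\leq K}\ \dim H_0(V)=m(N,K)\,.
\end{equation}
The maximum is attained by a smooth potential, also when it is infinite.
\end{Thm}

For example, let $\TT^n=\RR^n/2\pi\ZZ^n$. On $\TT^1\times\RR$ the maximum is
the least odd integer that is at least $2K$. On $\TT^3\times\RR$ it is
finite exactly when $K\leq3/2$, and on $\TT^n\times\RR$, $n\geq4$, exactly
when $K\leq1/2$.

The potentials that realize these sharp constants are complex. The next
theorem gives real examples.

\begin{Thm}\label{t:real}
Let $N$ be the cross-section of one of the ends of $M$.
\begin{enumerate}
\item If $N=N'\times N''$, where $N'$ has bounded gaps and both factors have
positive dimension, then there is a smooth real potential $V$, bounded
together with each of its derivatives, with $\dim H_0(V)=\infty$.
\item If $N$ is a flat torus with bounded gaps, then there is a smooth
bounded real potential $V$ with $\dim H_0(V)=\infty$.
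\end{enumerate}
\end{Thm}

The solutions that we construct are in $L^2(M)$, so zero is an eigenvalue of
infinite multiplicity of the self-adjoint operator $\Delta+V$. By (1), the
finite dimensionality theorem of \cite{CDM} is false without a gap
hypothesis, even in its original class of potentials. By (2), the last
assertion of Theorem \ref{t:main} holds for real potentials when the
cross-sections are flat tori. For the standard tori we get a complete
answer, and it depends on the regularity of $V$.

\begin{Cor}\label{c:tori}
On $\TT^n\times\RR$, all of the spaces $H_\alpha(V)$ are finite dimensional
\begin{enumerate}
\item for every bounded real $V$ if and only if $n\leq2$;
\item for every bounded Lipschitz real $V$ if and only if $n\leq3$.
\end{enumerate}
\end{Cor}

We do not determine the sharp constants for real potentials, and we leave
open whether a bounded real example exists for every cross-section with
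bounded gaps.

The second half of the theorem of \cite{CDM} turns out to need no gaps at
all, and ``dense'' can be improved to ``residual.''

\begin{Thm}\label{t:generic}
Let $M$ have arbitrary cross-sections. If $V$ is real and $f\geq0$ is a
nonzero function in $C_c^\infty(M)$, then $H_0(V+sf)=\{0\}$ for all but
countably many $s\in\RR$. Moreover, $H_0=\{0\}$ for a residual set of real
potentials in $L^\infty(M)$, and likewise in $C^{0,1}(M)$.
\end{Thm}

\subsection{Earlier work}
Before \cite{CDM}, Hang and Lin, \cite{HL}, obtained dimension bounds for
small potentials. Later work has concentrated on how fast a single solution
can decay. Extending work of Meshkov, \cite{Me}, Elton, \cite{E}, proved a
Carleman estimate with a linear weight in a spectral gap. He deduced that
unbounded gaps exclude superexponential decay for bounded potentials.
Filonov and Krymskii showed that this is sharp for abstract operator
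equations. They also constructed a superexponentially decaying solution with
cross-section $\TT^n$, $n\geq3$, first for a complex potential, \cite{FK1},
and then for a real one, \cite{FK2}. In such examples one builds $u$ and
sets $V=-\Delta u/u$. This is not available to us, since one scalar
potential has to serve infinitely many solutions. For an abstract nonlinear
model of elliptic equations on cylinders, infinite dimensional sets of
bounded solutions were found by Mielke and Zelik, \cite{MZ}.

We use several ideas from elsewhere. The constant $2K$, and the Fourier
transform argument that produces it, are familiar from the sharp gap
condition for inertial manifolds; see Miklav\v ci\v c, \cite{Mi}, and
Romanov, \cite{R}. The case $n=3$ of Corollary \ref{c:tori}(2) adapts the
spatial averaging of Mallet-Paret and Sell, \cite{MS}. The trace argument
for counting solutions comes from Colding and Minicozzi, \cite{CM}, and Li,
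\cite{L}. The symplectic form and the Poincar\'e maps appear in the
appendices of \cite{CDM}. Following a path of steady states slowly, with
small corrections, is a method from control theory; see Coron and Tr\'elat,
\cite{CT}, and see \cite{BCMS} for the use of eigenvalue crossings.

\subsection{Outline of the paper}
Section \ref{s:upper} proves the upper bounds. The examples take up Sections
\ref{s:blocks}--\ref{s:gaps}, and the idea is as follows. Where the
potential is independent of $t$, decaying solutions are combinations of
modes $\e^{-\mu_jt}\phi_j$ with $0<\mu_0<\mu_1<\cdots$. A shallow well
creates a new decaying solution in the lowest mode, provided that the
solutions we already have do not occupy that mode. We therefore move each of
them up by one mode, create a new one, and repeat. In Section
\ref{s:blocks} we construct compactly supported potentials that carry a
solution across one gap and across no other. In Section \ref{s:glue} we glue
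these together without losing any solution. In Section \ref{s:gaps} we show
that a gap of length $g$ can be crossed with a potential of size just above
$g/2$, and we treat the real examples. Theorem \ref{t:generic} is proven in
Section \ref{s:generic}.

Throughout, we use interior elliptic estimates and unique continuation,
\cite{A}: a solution on a connected manifold that vanishes on an open set is
zero. Solutions are continuous, so a product of two nonzero solutions cannot
vanish on an open set.

\section{A three circles inequality and dimension bounds}\label{s:upper}

In this section $t$ is extended by zero to $\Omega$, and $M_T=\{t\leq T\}$.
The gap enters only through the next lemma.

\begin{Lem}\label{l:carleman}
Suppose that $m=m(N,K)<\infty$, and let $\beta>0$ be given by
$2\beta^2=\lambda_{m-1}+\lambda_m$. If $|V|\leq K$ and
$P=\e^{\mp\beta t}(\Delta+V)\e^{\pm\beta t}$, then every
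$v\in W^{2,2}(N\times\RR)$ satisfies
\begin{equation}\label{e:carleman}
 2\beta^2\int|v_t|^2+\int(K^2-|V|^2)|v|^2
 \leq\int\left(|Pv|^2+2K|Pv||v|\right).
\end{equation}
\end{Lem}

\begin{proof}
Expand in eigenfunctions of $\Delta_N$ and take the Fourier transform in
$t$. Since
\[
 |(i\xi\pm\beta)^2-\lambda_j|^2
 =(\beta^2-\lambda_j)^2+2\xi^2(\beta^2+\lambda_j)+\xi^4
 \geq K^2+2\beta^2\xi^2\,,
\]
we get $K^2\|v\|^2+2\beta^2\|v_t\|^2\leq\|Pv-Vv\|^2$. Now expand the right
side.
\end{proof}

\subsection{Counting solutions}
Part (1) of Theorem \ref{t:main} follows from Lemma \ref{l:carleman} and the
next proposition, with $\rho=\beta t$ on each end. The number $\beta$ may
depend on the end.

\begin{Pro}\label{p:count}
Let $\rho\geq0$ be continuous, zero on $\Omega$, and a function of $t$ on
each end. Suppose that $|V|$, $|\rho'|$ and $|\rho''|$ are at most $C_0$,
and that $P=\e^{-\rho}(\Delta+V)\e^\rho$ satisfies
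\begin{equation}\label{e:star}
 \int|v_t|^2\leq C_0\int\left(|Pv|^2+|Pv||v|\right)
\end{equation}
for all $v\in W^{2,2}$ with compact support in $\{t>0\}$. Then
$\dim H_\alpha\leq C(1+\alpha)^n$ for all $\alpha\geq0$, where $C=C(M,C_0)$.
\end{Pro}

\begin{proof}
Given a solution $u$ and $T\geq6$, set $v=\e^{-\rho}u$ and
\[
 b_T(u)=\int_{M_2}|v|^2+\int_{M_T\setminus M_{T-3}}|v|^2\,,\qquad
 I_T(u)=\int_{M_3}|v|^2+\int_{M_T}\e^{t-T}|v|^2\,.
\]
Let $\chi(t)$ be a cutoff that is supported in $(0,T-1)$ and equal to one on
$[1,T-2]$. Since $P(\chi v)=\e^{-\rho}(\chi''u+2\chi'u_t)$, the reverse
Poincar\'e inequality and \eqr{e:star} give
$\int|(\chi v)_t|^2\leq Cb_T(u)$. Integrating from $0$ or from $T$ gives the
three circles inequality
\begin{equation}
 \int_{\{t=s\}}|v|^2\leq C\min\{s,T-s\}\,b_T(u)
 \qquad\text{for } 1\leq s\leq T-2\,.
\end{equation}
It follows that $I_T\leq Cb_T$.

Fix a $d$-dimensional subspace of $H_\alpha$. On it, $I_T$ is a positive
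definite Hermitian form, and its determinant $D(T)$ in a fixed basis is
$O(\e^{2\alpha dT})$. Set $\delta=1/(1+\alpha)$. Since $\alpha\delta<1$,
there is some $T\geq6$ with $D(T+\delta)\leq\e^{2d}D(T)$. If $u_1,\dots,u_d$
is an $I_{T+\delta}$-orthonormal basis, then the arithmetic-geometric mean
inequality gives
\begin{equation}\label{e:trace}
 \e^{-2}d\leq\sum_iI_T(u_i)\leq C\sum_ib_T(u_i)\,.
\end{equation}
At each point $x$, the sum $\sum_i|v_i(x)|^2$ is the maximum of $|v(x)|^2$
over the $u$ in our subspace with $I_{T+\delta}(u)=1$. By the mean value
inequality, this is at most $C$ on $M_2$ and at most $C(T+\delta-t)^{-n-1}$
on $M_T\setminus M_{T-3}$. Integrating shows that the right side of
\eqr{e:trace} is at most $C\delta^{-n}$.
\end{proof}

\subsection{The sharp bound on a cylinder}

\begin{Pro}\label{p:upper}
If $|V|\leq K$ on $N\times\RR$, then $\dim H_0\leq m(N,K)$.
\end{Pro}

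\begin{proof}
We may assume that $m=m(N,K)$ is finite. For $T\geq1$, let $V_T$ be $V$ on
$\{|t|\leq T\}$ and zero elsewhere. The operators
$\Delta+V_T:\e^{\pm\beta t}W^{2,2}\to\e^{\pm\beta t}L^2$ are compact
perturbations of $\Delta$, which has inverses $R_0^\pm$. For the potential
$V_T$, the left side of \eqr{e:carleman} is at least $cT^{-2}\|v\|^2$. Hence
$\Delta+V_T$ has inverses $R^\pm$, whose norms on $\e^{\pm\beta t}L^2$ are
at most $CT^2$. They are transposes of each other, so
\[
 \sigma(f,g)=\int g\,(R^+-R^-)f
\]
is a skew form on $L^2(N\times[0,1])$ with norm $O(T^2)$. Its rank is at
most $2m$. Indeed,
\[
 R^+-R^-=(1-R^+V_T)(R_0^+-R_0^-)(1-V_TR^-)\,,
\]
and $R_0^+-R_0^-$ maps compactly supported functions into the
$2m$-dimensional space of harmonic functions in $\e^{\beta|t|}L^2$.

Let $u_1,\dots,u_d\in H_0$ be independent. Choose a smooth $\chi(t)$ that is
zero for $t\leq0$ and one for $t\geq1$, and set $f_i=(\Delta+V)(\chi u_i)$.
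Green's formula gives $\int f_iu_j=0$. By unique continuation, there are
$g_i\in L^2(N\times[0,1])$ with $\int g_iu_j=\delta_{ij}$. Applying
$\Delta+V_T$ to $\chi u_i$, or to $(\chi-1)u_i$, gives $f_i$ up to an error
of norm $O(\e^{-\beta T})$ in $\e^{\beta t}L^2$, or in $\e^{-\beta t}L^2$,
respectively. Therefore
\[
 (R^+-R^-)f_i=u_i+O(\epsilon)\quad\text{in }L^2(N\times[0,1])\,,
 \qquad \epsilon=T^2\e^{-\beta T}\,.
\]
The matrix of $\sigma$ on $f_1,\dots,f_d,g_1,\dots,g_d$ is thus
\[
 \begin{pmatrix}O(\epsilon)&I+O(\epsilon)\\
 -I+O(\epsilon)&O(T^2)\end{pmatrix}.
\]
Its determinant tends to one as $T\to\infty$, so $2d\leq2m$.
\end{proof}

\subsection{Continuous potentials on $\TT^3\times\RR$}
We will use the following theorem of Mallet-Paret and Sell, \cite{MS}; see
also \cite{GI}. Given $r,R>0$, there are arbitrarily large $\Lambda$ so that
any two distinct points of $\ZZ^3$ in the shell $|\,|k|^2-\Lambda|\leq R$
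are more than $r$ apart. Applying this with $R+1$, we may take
$\Lambda\in\ZZ+\frac12$.

\begin{Pro}\label{p:t3}
If $V$ is real, bounded and uniformly continuous on $\TT^3\times\RR$, then
every $H_\alpha$ is finite dimensional.
\end{Pro}

\begin{proof}
We verify \eqr{e:star} on each end. Let $|V|\leq K$, and let $\bar V(t)$ be
the average of $V$ over the slice. Using Fej\'er means in $\theta$, write
$V-\bar V=V_1+V_2$, where $|V_1|\leq2K$, $|V_2|\leq1/32$, and $V_1$ has only
frequencies $0<|k|\leq r$. Set $R=32K(1+16K)$ and choose $\Lambda\geq2K$ as
above. If $\Pi$ is the projection onto the frequencies in the shell, then
$\Pi V_1\Pi=0$.

The solution of $p'+p^2=\Lambda-\bar V$ with $p(0)=\sqrt\Lambda$ stays
between $p_-=\sqrt{\Lambda-K}$ and $\sqrt{\Lambda+K}\leq2p_-$. With
$\rho=\int_0^tp$, we have $P=P_0+V_1+V_2$, where
\[
 P_0=\partial_t^2+2p\,\partial_t+\Lambda+\Delta_{\TT^3}\,.
\]
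On the $k$-th Fourier coefficient $w(t)$, this acts by $h=w''+2pw'+aw$, with
$a=\Lambda-|k|^2\leq2p_-^2$. Multiplying by $\bar w'$ and integrating gives
$2p_-\|w'\|\leq\|h\|$. Multiplying by $\bar w$ then gives
\[
 \big|\,a\|w\|^2-\|w'\|^2\big|\leq3\|h\|\|w\|\,.
\]
For either sign of $a$, it follows that $|a|\|w\|\leq4\|h\|$. Since
$|a|\geq1/2$ always, and $|a|>R$ off the shell, we get
\begin{align*}
 \|(1-\Pi)v\|&\leq 4R^{-1}\left(\|Pv\|+2K\|v\|\right),\\
 \|\Pi v\|&\leq8\left(\|Pv\|+2K\|(1-\Pi)v\|+\|v\|/32\right).
\end{align*}
By the choice of $R$, these give $\|v\|\leq C\|Pv\|+\|v\|/2$. Thus
$\|v_t\|\leq C\|P_0v\|\leq C'\|Pv\|$, and Proposition \ref{p:count} applies.
\end{proof}

\section{Carrying one solution across a gap}\label{s:blocks}

In this section and the next, $N$ is any closed connected manifold. All
functions take values in a fixed field $\FF$, which is either $\RR$ or
$\CC$. Pairings such as $\int uw$ are bilinear.

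\subsection{The model operator}
Fix a smooth function $U_*>0$ on $N$ so that the eigenvalues
$\mu_0^2<\mu_1^2<\cdots$ of $-\Delta_N+U_*$ are simple and the numbers
$\mu_j>0$ are rationally independent. There are arbitrarily small such
functions. Namely, the spectrum is simple for a generic smooth potential,
\cite{Al}. We can then add a small constant $c$ outside a countable set,
because the analytic functions $c\mapsto(\mu_j^2+c)^{1/2}$ have distinct
branch points and so are linearly independent. Let $\phi_j$ be real
orthonormal eigenfunctions.

We call the numbers $a=\pm\mu_j$ \emph{exponents} and write $\phi_a=\phi_j$.
By rational independence,
\begin{equation}\label{e:nonres}
 \text{a nonzero sum $a+b$ of exponents determines the unordered pair $a,b$.}
\end{equation}
Set $\beta_0=0$, and fix $\beta_j\in(\mu_{j-1},\mu_j)$ for $j\geq1$. On
$N\times\RR$, define
\[
 L_B=\Delta-U_*+B\,,\qquad L^2_\gamma=\e^{\gamma t}L^2\,,\qquad
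 W^{2,2}_\gamma=\e^{\gamma t}W^{2,2}\,.
\]
The weight $\gamma$ will never be an exponent. Then
$L_0:W^{2,2}_\gamma\to L^2_\gamma$ is an isomorphism, by the Fourier
transform. If $B$ is bounded and tends to zero as $|t|\to\infty$, then $L_B$
is a compact perturbation of $L_0$ and so has index zero. Let
$\cN_\gamma=\cN_\gamma(B)$ be its kernel. Its range is the annihilator of
$\cN_{-\gamma}$, so we can set
\[
 d_j(B)=\dim\cN_{-\beta_j}(B)=\dim\cN_{\beta_j}(B)\,.
\]
Let $\cZ_{\gamma,\gamma'}$ be the space of solutions in
$L^2_\gamma+L^2_{\gamma'}$. Between the sums of the weighted spaces, $L_0$
is onto, and its kernel is spanned by the $\e^{at}\phi_a$ with $a$ between
$\gamma$ and $\gamma'$. Invariance of the index gives
\begin{equation}\label{e:index}
 \dim\cZ_{\gamma,\gamma'}=\dim(\cN_{-\gamma}\cap\cN_{-\gamma'})
 +\#\{\text{exponents between $\gamma$ and $\gamma'$}\}\,.
\end{equation}

\begin{Def}
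A \emph{block} is a function $B\in C_c^\infty(N\times\RR)$. It is
\emph{$j$-critical} if $d_j(B)\geq1$.
\end{Def}

Let $B$ be a block, and let $u\neq0$ be a solution of $L_Bu=0$ with at most
exponential growth. On each side of the support of $B$, the function $u$ is
a nonzero series $\sum_a u_a\e^{at}\phi_a$. Its \emph{left exponent} is the
smallest $a$ that occurs on the left, and its \emph{right exponent} is the
largest $a$ that occurs on the right. Thus $u\in\cN_\gamma$ exactly when its
left exponent is above $\gamma$ and its right exponent is below $\gamma$.

For two solutions, the symplectic form
$\omega(u,v)=\int_{N\times\{t\}}(uv_t-u_tv)$ does not depend on $t$. It
pairs the exponent $a$ only with $-a$. Hence it vanishes if the left
exponents have positive sum, or if the right exponents have negative sum. It
does not vanish if the right exponents have sum zero.

Critical blocks are easy to find if their size may depend on $j$.

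\begin{Lem}\label{l:well}
For every $j\geq0$ there is a real $j$-critical block with
$0\leq B\leq2\mu_j^2$.
\end{Lem}

\begin{proof}
Choose a smooth $h(t)$ with $0\leq h''\leq\mu_j^2$ and $h'=\pm\mu_j$ near
$\pm\infty$. If $B=\mu_j^2-(h')^2+h''$, then
$\e^{-h}\phi_j\in\cN_{-\beta_j}(B)$.
\end{proof}

\subsection{Perturbing a critical block}
The next lemma restores a solution after the potential has been changed
slightly.

\begin{Lem}\label{l:stable}
Let $B$ be bounded and tend to zero as $|t|\to\infty$, and let
$0\neq u\in\cN_\gamma(B)$. There is a finite dimensional space $Q$ of blocks
with the following property. If multiplication by $F$ has small norm from
$W^{2,2}$ to $L^2$, then there are $q(F)\in Q$ and
$u(F)\in W^{2,2}_\gamma$ with
\[
 L_{B+F+q(F)}\,u(F)=0\,.
\]
They depend smoothly on $F$, with $q(0)=0$ and $u(0)=u$. If $\int Fuw=0$ for
all $w\in\cN_{-\gamma}(B)$, then $q(sF)=O(s^2)$.
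\end{Lem}

\begin{proof}
The map $w\mapsto uw$ is injective on $\cN_{-\gamma}$, so we can choose $Q$
to be in duality with $\cN_{-\gamma}$ under $\int quw$. Then
$(v,q)\mapsto L_Bv+qu$ is an isomorphism onto $L^2_\gamma$, if $v$ is
restricted to a closed complement of $\cN_\gamma$. Apply the implicit
function theorem to $L_Bv+(F+q)(u+v)=0$. For the last claim, differentiate
this equation and pair it with $w\in\cN_{-\gamma}$.
\end{proof}

\begin{Lem}\label{l:products}
Let $B$ be a block and let $u\in\cN_{-\gamma}$, $w\in\cN_\gamma$,
$v\in\cN_{-\gamma'}$, $z\in\cN_{\gamma'}$ be nonzero. If $uw=vz$, then $u$
is a multiple of $v$ or of $z$.
\end{Lem}

\begin{proof}
For large $t$ we have the absolutely convergent expansion
\[
 uw=\sum_{a,b} u_aw_b\,\e^{(a+b)t}\phi_a\phi_b\,,
\]
and likewise for $vz$. The sums $a+b$ that occur are negative, and only
finitely many of them exceed any given number. Compare the two series term
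by term, starting from the largest exponent. Since $\phi_a\phi_b\not\equiv0$,
\eqr{e:nonres} gives
\[
 u_aw_b+u_bw_a=v_az_b+v_bz_a\qquad\text{for all }a,b\,.
\]
Regard the four coefficient sequences as linear functionals on finitely
supported sequences $\xi$. Then $u(\xi)w(\xi)=v(\xi)z(\xi)$, so $\ker u$
lies in $\ker v\cup\ker z$, and hence in one of the two. The lemma follows
by unique continuation.
\end{proof}

We can now arrange that a block carries a solution across one gap only.

\begin{Pro}\label{p:simple}
Fix $J>j$ and $r\geq0$. Any $j$-critical block can be approximated in $C^r$
by blocks $B$ with
\begin{equation}\label{e:simple}
 d_i(B)=\delta_{ij}\qquad\text{for }0\leq i\leq J\,.
\end{equation}
\end{Pro}

\begin{proof}
Consider the $j$-critical blocks in an open $C^r$ ball about the given one,
and call those with the least value of $\sum_{i\leq J}d_i$ minimizers. We
will show that a minimizer $B$ satisfies \eqr{e:simple}.

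Let $0\neq u\in\cN_{-\beta_j}(B)$. Call a block $F$ admissible if
$\int Fuw=0$ for all $w\in\cN_{\beta_j}(B)$. For such an $F$, Lemma
\ref{l:stable} gives blocks $B_s=B+sF+O(s^2)$, supported in a fixed compact
set, and solutions $u_s\in\cN_{-\beta_j}(B_s)$ with $u_s\to u$. Each $d_i$
is upper semicontinuous. By minimality, $d_i(B_s)=d_i(B)$ for $i\leq J$ and
small $s$. So $B_s$ is also a minimizer, and these kernels vary continuously
with $s$.

Take $i\leq J$ and nonzero $v\in\cN_{-\beta_i}(B)$, $z\in\cN_{\beta_i}(B)$.
Choose $v_s\in\cN_{-\beta_i}(B_s)$ with $v_s\to v$. Green's formula gives
$\int(B_s-B)v_sz=0$, so $\int Fvz=0$. As this holds for every admissible
$F$, we have $vz=uw$ for some $w\in\cN_{\beta_j}(B)$. By Lemma
\ref{l:products},
\begin{equation}\label{e:lines}
 \text{$u$ is a multiple of $v$ or of $z$.}
\end{equation}
This is true for every minimizer and all such $u$, $v$, $z$. Taking $i=j$
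shows that $d_j(B)=1$.

Suppose that $d_i(B)\geq1$ for some $i\leq J$ with $i\neq j$. Let $\Gamma$
be the set of $\gamma\in\{\pm\beta_i\}$ with $u\in\cN_\gamma(B)$. For
$\gamma\in\Gamma$, \eqr{e:index} gives $\dim\cZ_{-\gamma,\beta_j}\geq2$, so
this space contains some $w_\gamma\notin\cN_{\beta_j}(B)$. Since
$uw_\gamma\notin u\,\cN_{\beta_j}(B)$, we can choose an admissible $F$ with
$\int Fuw_\gamma\neq0$ for each $\gamma\in\Gamma$.

Now apply \eqr{e:lines} to $B_s$. For some $\gamma\in\{\pm\beta_i\}$ and a
sequence $s\to0$, we get $u_s\in\cN_\gamma(B_s)$. This says that certain
coefficients of $u_s$ vanish outside a fixed compact set, so it passes to
the limit and $\gamma\in\Gamma$. Since
$u_s\in W^{2,2}_\gamma\cap W^{2,2}_{-\beta_j}$, Green's formula gives
$\int(B_s-B)u_sw_\gamma=0$. Hence $\int Fuw_\gamma=0$, which is a
contradiction.
\end{proof}

\subsection{Slowly varying potentials}
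Critical blocks of controlled size will come from paths of eigenfunctions on
$N$.

\begin{Def}\label{d:path}
Let $j\geq1$. A \emph{path across the $j$-th gap} is a family of solutions
of
\[
 (-\Delta_N+U_s)\psi_s=\nu_s^2\,\psi_s\,,\qquad 0\leq s\leq1\,,
\]
with $U_0=U_1=U_*$ and $\nu_0<\beta_j<\nu_1$. We require that $\nu_s>0$ and
$\psi_s\in W^{2,2}(N)\setminus\{0\}$ are continuous and piecewise smooth in
$s$, that the $U_s$ are uniformly bounded, and that $s\mapsto U_s(\theta)$
is continuous for almost every $\theta$.
\end{Def}

By Rellich's compactness theorem, bounded almost everywhere convergence on a
compact set implies norm convergence of the multiplication operators from
$W^{2,2}$ to $L^2$. In particular, $U_s$ is continuous in this norm.

\begin{Pro}\label{p:slow}
Given a path across the $j$-th gap and $\epsilon>0$, there is a $j$-critical
block with
\[
 |B-U_*|\leq\sup_s\|U_s\|_{L^\infty}+\epsilon\,.
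\]
Suppose in addition that $U_s=U_*+f(s)G$, where $G$ is smooth and $f$ is
piecewise smooth with $0\leq f\leq1$. Then, for any given $r$, we can also
arrange that $\|B\|_{C^k}\leq\|G\|_{C^k}+\epsilon$ for all $k\leq r$.
\end{Pro}

\begin{proof}
Reparametrize the path so that $\nu_s$, $\psi_s$ and $f$ are smooth and the
path is constant near its endpoints, and extend it to $s\in\RR$. Let $\nu$,
$\psi$, $U$ denote its values at $s=t/T$, where $T$ is large, and set
\[
 P=(\partial_t-\nu)^2+\Delta_N-U\,.
\]
The function $P\psi$ is supported in $0\leq t\leq T$ and has norm $O(1/T)$
on each slice, so $\|P\psi\|_{L^2}=O(T^{-1/2})$. We will solve
\begin{equation}\label{e:slow}
 \cL_T(v,q):=Pv+q\psi=-P\psi-qv
\end{equation}
with $v\in W^{2,2}(N\times\RR)$ and $q\in W^{r+1,2}(\RR;Q)$, for a suitable
finite dimensional space $Q\subset C^\infty(N)$.

First freeze the coefficients at a value $s$. After complexifying and taking
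the Fourier transform in $t$, the operator becomes
\begin{equation}\label{e:symbol}
 (\hat v,\hat q)\mapsto
 \big((i\xi-\nu_s)^2+\Delta_N-U_s\big)\hat v+\hat q\,\psi_s\,.
\end{equation}
Fix $\xi_0$ large. For $|\xi|\geq\xi_0$ this can be inverted with $\hat q=0$
and with $\xi^2\|\hat v\|+\|\hat v\|_{W^{2,2}}$ controlled, because
$|(i\xi-\nu_s)^2-\lambda|\geq\xi^2+\lambda-\nu_s^2$. For any $(s,\xi)$, the
operator acting on $\hat v$ is Fredholm. Its range is the annihilator of an
eigenspace of $-\Delta_N+U_s$, and $w\psi_s\not\equiv0$ for each nonzero $w$
in this eigenspace. Thus \eqr{e:symbol} is onto $L^2(N)$ for some finite
dimensional $Q$, and it has a continuous right inverse near $(s,\xi)$. By
compactness, one $Q$ works for all $s\in[0,1]$ and $|\xi|\leq\xi_0$, with
bounded measurable right inverses. Plancherel's theorem now gives uniformly
bounded right inverses
\[
 R_s:L^2(N\times\RR)\to W^{2,2}(N\times\RR)\times W^{r+1,2}(\RR;Q)
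\]
for the frozen operators. If $\FF=\RR$, we take real parts.

Choose a real $\chi\in C_c^\infty(\RR)$ with $\sum_{l\in\ZZ}\chi^2(t-l)=1$.
Set $\chi_l(t)=\chi(T^{-1/2}t-l)$ and $s_l=lT^{-1/2}$. The operators
$R=\sum_l\chi_lR_{s_l}\chi_l$ are bounded independently of $T$. The
derivatives of $\chi_l$ are $O(T^{-1/2})$, and $|t/T-s_l|=O(T^{-1/2})$ on
its support. Hence $\cL_TR\to I$ in norm, and $\cL_T$ has a uniformly
bounded right inverse for large $T$. Since
$\|qv\|_{L^2}\leq C\|q\|_{W^{r+1,2}}\|v\|_{L^2}$, the contraction principle
gives a solution $(v,q)$ of \eqr{e:slow} with norm $O(T^{-1/2})$.

The function
\[
 u=\exp\Big(-\int_0^t\nu\Big)\,(\psi+v)
\]
solves $L_{B'}u=0$, where $B'=U_*-U+q$ tends to zero at infinity. It is
nonzero because $v\in L^2$ and $\psi\notin L^2$. It lies in
$\cN_{-\beta_j}(B')$ because $\nu_0<\beta_j<\nu_1$.

Finally, approximate $q$ in $W^{r+1,2}(\RR;Q)$ by a smooth compactly
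supported function. If $U$ is not smooth, mollify it on a compact set
without increasing $\sup|U|$. These changes are arbitrarily small as
operators from $W^{2,2}$ to $L^2$. Lemma \ref{l:stable} corrects the result
to a $j$-critical block, and the correction is arbitrarily small in $C^r$.
The stated bounds hold when $T$ is large.
\end{proof}

\section{Gluing: from one solution to many}\label{s:glue}

Let $E=N\times[0,\infty)$ be an end of $M$. In this section we extend $t$ by
zero to all of $M\setminus E$. Fix a smooth real function $V_0$ on $M$ that
equals $-U_*$ on $E$, is constant on the other ends, and satisfies
$-\max U_*\leq V_0\leq-\min U_*$. Since $V_0$ is bounded above by a negative
constant, $\Delta+V_0:W^{2,2}(M)\to L^2(M)$ is an isomorphism. Fix also a
cutoff $\chi$ that is supported in the interior of $E$ and equals one for
$t\geq1$. We will prove the following.

\begin{Thm}\label{t:glue}
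Let $1\leq d\leq\infty$. For each $0\leq j<d$, let $B_j$ be a $j$-critical
block and let $\epsilon_j>0$. Then there is a smooth potential
$V=V_0+\sum_{r\geq1}F_r$ with $\dim H_0(V)\geq d$, where
\begin{itemize}
\item the $F_r$ are supported in a locally finite family of disjoint compact
slabs in $E$;
\item each $F_r$ is within $\epsilon_j$, in $C^r$, of a translate of $B_j$,
for some $j=j(r)$.
\end{itemize}
The sum is finite if $d<\infty$. If $d=\infty$, then infinitely many
independent solutions are in $L^2(M)$ and decay faster than any exponential
on $E$.
\end{Thm}

\subsection{Cauchy data and Poincar\'e maps}
Let $S$ be a finite subset of $\{0,1,2,\dots\}$; it will be the set of
occupied modes. Put $a_l=-\mu_l$ for $l\in S$ and $a_l=\mu_l$ otherwise.
With $[u]_l(t)=\int_Nu\,\phi_l$, define the \emph{$S$-coordinates} of the
Cauchy data of $u$ on a slice by
\[
 x_l=\frac{[u]_l'+a_l[u]_l}{\sqrt{2\mu_l}}\,,\qquad
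 y_l=\operatorname{sgn}(a_l)\,\frac{[u]_l'-a_l[u]_l}{\sqrt{2\mu_l}}\,.
\]
They identify the trace space $W^{3/2,2}(N)\times W^{1/2,2}(N)$ of $W^{2,2}$
with $\hh\times\hh$, where $\hh=\{x\mid\sum\mu_l^2|x_l|^2<\infty\}$. We have
\[
 \omega(u,v)=x(u)\cdot y(v)-y(u)\cdot x(v)\,.
\]
Where $L_0u=0$, the coordinates satisfy $x_l'=a_lx_l$ and $y_l'=-a_ly_l$.

Let $\cM$ be the Banach space of bounded operators on $\hh$ whose matrix is
symmetric. Symmetry of $X$ means that $\omega$ vanishes on the graph
$\{y=Xx\}$. In time $\tau\geq0$, the equation $L_0u=0$ takes the graph of
$X$ to the graph of
\begin{equation}\label{e:flow}
 X(\tau)_{il}=\e^{-(a_i+a_l)\tau}X_{il}\,.
\end{equation}
The sums $a_i+a_l$ are never zero, and only finitely many are negative.
Write $\cM=\cM^u_S\oplus\cM^s_S$, where the two summands consist of the
matrices supported on $\{a_i+a_l<0\}$ and on $\{a_i+a_l>0\}$, respectively.
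Let $\pi$ be the projection to $\cM_S^u$. This space is finite dimensional,
and on it $X(-\tau)\to0$ as $\tau\to\infty$. On $\cM^s_S$ we have
\begin{equation}\label{e:decay}
 \|X(\tau)\|\leq C\e^{-c\tau}\|X\|
\end{equation}
with $c>0$. To see this, split the indices at some $J\geq1$ larger than all
elements of $S$. The finite corner decays entry by entry, and the other
three pieces decay at least at the rate $\mu_J-\mu_{J-1}$.

The Cauchy problem is ill posed, but graphs can still be propagated.

\begin{Lem}\label{l:poincare}
On $N\times[0,\ell]$, use $S$-coordinates $(x,y)$ at $0$ and
$\tilde S$-coordinates $(\tilde x,\tilde y)$ at $\ell$. Let $B_0$ be bounded
and let $X_0\in\cM$ have finite rank. Suppose that zero is the only
$W^{2,2}$ solution of $L_{B_0}u=0$ with $y=X_0x$ and $\tilde x=0$. Then, for
$(X,B)$ near $(X_0,B_0)$ in $\cM\times L^\infty$, the data at $\ell$ of the
solutions of $L_Bu=0$ with $y=Xx$ form the graph of an operator
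$\Phi(X,B)\in\cM$. The map $\Phi$ is smooth.
\end{Lem}

\begin{proof}
Consider the map $u\mapsto(L_Bu,\,y-Xx,\,\tilde x)$ from $W^{2,2}$ to
$L^2\times\hh\times\hh$. It is an isomorphism when $B=0$, $X=0$ and
$S=\tilde S=\emptyset$. Indeed, in this case we prescribe the decaying modes
at $0$ and the growing modes at $\ell$, and we can separate variables.
Changing $S$ and $\tilde S$, and adding $B_0$ and $X_0$, are compact
perturbations. So the map has index zero at $(X_0,B_0)$, and it is injective
there by assumption. Its inverse therefore exists and is smooth near
$(X_0,B_0)$. The operator $\Phi$ is symmetric because $\omega$ is conserved.
\end{proof}

The lemma applies with $\tilde S=S$, $\ell=1$ and $(X_0,B_0)=(0,0)$. Call
the resulting map $\Phi_S$, so that $\Phi_S(0,0)=0$. The next lemma shows
that a small potential can set the unstable part of a graph to any small
value.

\begin{Lem}\label{l:control}
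There is a finite dimensional space $Q\subset C_c^\infty(N\times(0,1))$ and
a smooth map $q_S(X,Y)\in Q$, defined for small $X\in\cM$ and
$Y\in\cM^u_S$, with $q_S(0,0)=0$ and
\[
 \pi\,\Phi_S\big(X,q_S(X,Y)\big)=Y\,.
\]
\end{Lem}

\begin{proof}
Let $u_l^q$ solve $L_qu=0$ with $y(0)=0$ and with $x(1)$ the $l$-th
coordinate vector. Then $\omega(u_i^0,u_l^q)$ is zero at $t=0$ and equals
$\Phi_S(0,q)_{il}$ at $t=1$. Green's formula gives
$\Phi_S(0,q)_{il}=-\int q\,u_i^0u_l^q$. The derivative of this entry at
$q=0$ is therefore a nonzero multiple of
\[
 q\mapsto\int q\,\e^{(a_i+a_l)t}\phi_i\phi_l\,.
\]
By \eqr{e:nonres}, these functionals are linearly independent for $i\leq l$.
Hence we can choose $Q$ so that $\pi\,\partial_q\Phi_S(0,0):Q\to\cM_S^u$ is
an isomorphism. Now use the implicit function theorem.
\end{proof}

\subsection{The type of a potential}
Suppose that $V-V_0$ is smooth with compact support in $E$. Let $\Lambda(T)$
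be the space of Cauchy data at $t=T$ of the $W^{2,2}$ solutions of
$\Delta u+Vu=0$ on $\{t\leq T\}\subset M$. We say that $V$ has \emph{type
$S$} if, for some $T$ beyond the support of $V-V_0$, the space $\Lambda(T)$
is the graph in $S$-coordinates of some $X\in\cM_S^s$. By \eqr{e:flow}, the
same then holds for all larger $T$.

Set $\|u\|_i=\|\e^{\beta_it}u\|_{L^2(M)}$, and let $\cD_i(V)$ be the space
of solutions on $M$ with $\|u\|_i<\infty$.

\begin{Lem}\label{l:type}
The potential $V_0$ has type $\emptyset$. If $V$ has type $S$, then
\begin{equation}\label{e:dim}
 \dim\cD_i(V)=\#\{l\in S\mid l\geq i\}\,.
\end{equation}
\end{Lem}

\begin{proof}
Use $\emptyset$-coordinates at $T=2$. Given $x\in\hh$, let $v$ solve
$L_0v=0$ on $N\times[0,2]$ with data $(x,0)$. Let $w\in W^{2,2}(M)$ solve
$(\Delta+V_0)w=\chi''v+2\chi'v_t$. Since $w$ has only decaying modes for
$t\geq1$, the solution $\chi v-w$ has first coordinate $x$, and it depends
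boundedly on $x$. It is unique, because a solution with $x=0$ extends to an
$L^2$ solution on $M$. Green's formula shows that the resulting graph is
symmetric. As $\cM_\emptyset^s=\cM$, this proves the first claim.

The space $\cD_i(V)$ corresponds to the data $(x,Xx)$ in which only
exponents below $-\beta_i$ occur. This forces $x$ to be supported on
$\{l\in S\mid l\geq i\}$. Conversely, any such $x$ qualifies, since
$X_{pl}\neq0$ implies $-a_p<a_l$.
\end{proof}

\subsection{Adding one block}
Suppose that $j\notin S$, and that either $j=0$ or $j-1\in S$. Set
\[
 \tilde S=(S\setminus\{j-1\})\cup\{j\}\,,
\]
and fix $J>\max\tilde S$. Tildes will refer to $\tilde S$-coordinates. Let
$B$ be a block that is supported in $N\times(0,\ell)$ and satisfies
\eqr{e:simple}.

\begin{Lem}\label{l:connect}
There is some $Y\in\cM_S^u$ so that Lemma \ref{l:poincare} applies at
$(Y,B)$ and $\Phi(Y,B)\in\cM_{\tilde S}^s$.
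\end{Lem}

\begin{proof}
For each $l<J$ we choose a solution $u_l$ of $L_Bu=0$ on $N\times\RR$ with
left exponent $a_l$. Let $b_l$ be its right exponent.

If $l\neq j-1,j$, let $\gamma<a_l<\gamma'$ be the weights adjacent to $a_l$
among the $\pm\beta_i$. Then $\cN_\gamma=\cN_{\gamma'}=\{0\}$, and
\eqr{e:index} gives a nonzero $u_l\in\cZ_{\gamma,\gamma'}$. Since $u_l$ is
in neither kernel, both of its exponents equal $a_l$.

Let $u_j$ span $\cN_{\beta_j}$. If $j\geq1$, let $u_{j-1}$ span
$\cN_{-\beta_j}$. The kernels at the neighboring weights are trivial, and
this determines the exponents. For $j\geq1$, the left and right exponents of
$u_j$ are $\mu_j$ and $\mu_{j-1}$, and those of $u_{j-1}$ are $-\mu_{j-1}$
and $-\mu_j$. For $j=0$, those of $u_0$ are $\mu_0$ and $-\mu_0$. In every
case,
\begin{equation}\label{e:perm}
 b_l\leq a_l\qquad\text{and}\qquad
 \{b_l\mid l<J\}=\{\tilde a_l\mid l<J\}\,.
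\end{equation}
It follows that $\omega(u_i,u_l)=0$ for $i,l<J$, since either $a_i+a_l>0$ or
$b_i+b_l<0$.

Let $\Lambda$ be the span of the data of the $u_l$ at $t=0$ and of all data
$(x,0)$ with $x_l=0$ for $l<J$. Only exponents that are at least $a_l$ occur
in $u_l$ at $t=0$. Hence the matrix $(x_i(u_l))_{i,l<J}$ is invertible, and
it is triangular when the indices are ordered by $a_l$. Also $y_i(u_l)=0$
unless $a_i+a_l<0$, which forces $i<J$. Thus $\omega$ vanishes on $\Lambda$,
and triangular elimination shows that $\Lambda$ is the graph of some
$Y\in\cM_S^u$.

Now let $u\neq0$ be a solution on $N\times[0,\ell]$ with data in $\Lambda$
at $0$, and suppose that $\tilde x$ is finitely supported at $\ell$. Then
$u$ extends to a solution on $N\times\RR$ with at most exponential growth,
and its left exponent is above $-\beta_J$. Since $d_J(B)=0$, its right
exponent $b$ is also above $-\beta_J$. If $b=-\tilde a_i$ for some $i$, then
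$i<J$, and so $b=-b_l$ for some $l<J$ by \eqr{e:perm}. This would give
$\omega(u,u_l)\neq0$, which is impossible. Therefore $b=\tilde a_i$ for some
$i$, and $\tilde x_i\neq0$.

In particular $\tilde x\neq0$, so Lemma \ref{l:poincare} applies. Moreover,
if $\tilde x$ is the $l$-th coordinate vector, then $b=\tilde a_l$. So
$\tilde y_i=0$ whenever $-\tilde a_i>\tilde a_l$. This says that
$\Phi(Y,B)\in\cM_{\tilde S}^s$.
\end{proof}

The next proposition is the inductive step. Its second part will keep the
solutions from disappearing when we pass to the limit.

\begin{Pro}\label{p:step}
Let $V$ have type $S$, and let $\tilde S$ and $B$ be as above. There are
potentials
\[
 V_k=V+B(\cdot,t-T_k)+q_k\,,\qquad k\geq1\,,
\]
of type $\tilde S$ with the following properties.
\begin{enumerate}
\item $T_k\to\infty$, the supports of the $q_k\in C_c^\infty(E)$ go to
infinity, and $q_k\to0$ in every $C^r$ norm.
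\item For $i\leq J$, every $u\in\cD_i(V)$ is the limit in $\|\cdot\|_i$ of
solutions $u_k\in\cD_i(V_k)$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $Y$ be given by Lemma \ref{l:connect}. We choose large numbers $T$,
$\sigma$ and $\tau$, in this order, and follow the graph $\Lambda(t)$ from
$t=T$ on.

By \eqr{e:decay}, $\Lambda(T)$ is the graph of a small $X$. On $[T,T+1]$ add
a translate of $q_S(X,Y(-\tau))$. The graph becomes $Y(-\tau)+Z$, with
$Z\in\cM_S^s$ and $\|Z\|\leq1$. After a further time $\tau$ it is
$Y+Z(\tau)$, which tends to $Y$ as $\tau\to\infty$. Place the block $B$ on
the next interval of length $\ell$, and then wait for time $\sigma$. The
result is a graph $\tilde X$ in $\tilde S$-coordinates, and
$\tilde X\to\Phi(Y,B)(\sigma)$ as $\tau\to\infty$. By Lemma \ref{l:connect}
and \eqr{e:decay}, this limit is small when $\sigma$ is large. Adding a
translate of $q_{\tilde S}(\tilde X,0)$ on the next unit interval puts the
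graph in $\cM^s_{\tilde S}$. The new potential has type $\tilde S$. The two
corrections are translates of arbitrarily small elements of fixed finite
dimensional spaces, so (1) follows.

For (2), fix $i\leq J$ and set $\beta=\beta_i$. We will use that
\begin{equation}\label{e:apriori}
 \|w\|_i\leq C\,\|(\Delta+V_0)w\|_i
\end{equation}
whenever both sides are finite. Indeed, the right side controls
$\|w\|_{W^{2,2}(M)}$, and we can then apply the inverse of $L_0$ on
$L^2_{-\beta}$ to $L_0(\chi w)$.

Let $u_k\in\cD_i(V_k)$ be bounded in $\|\cdot\|_i$. By elliptic estimates,
after passing to a subsequence we have locally uniform limits
\[
 u_k\to u\in\cD_i(V)\,,\qquad
 \e^{\beta T_k}u_k(\cdot,t+T_k)\to v\in\cN_{-\beta}(B)\,.
\]
Set $v_k=\chi\,\e^{-\beta T_k}v(\cdot,t-T_k)$. Then
\begin{align*}
 (\Delta+V_0)(u_k-u-v_k)={}&-(V-V_0)(u_k-u)-q_ku_k\\
 &-B(\cdot,t-T_k)(u_k-v_k)+o(1)
\end{align*}
in $\|\cdot\|_i$, where the last term comes from the derivatives of $\chi$.
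Every term on the right tends to zero in this norm. By \eqr{e:apriori},
$\|u_k-u-v_k\|_i\to0$.

Apply this to each member of an orthonormal basis of $\cD_i(V_k)$. Since
$T_k\to\infty$, the limiting pairs $(u,v)$ are orthonormal in
$\cD_i(V)\oplus\cN_{-\beta}(B)$. On the other hand, \eqr{e:dim} and
\eqr{e:simple} give
\[
 \dim\cD_i(V_k)=\dim\cD_i(V)+\delta_{ij}
 =\dim\cD_i(V)+\dim\cN_{-\beta}(B)\,.
\]
So the limiting pairs form a basis, and every pair $(u,0)$ occurs as a
limit. Passing to a subsequence once for each $i\leq J$ proves (2).
\end{proof}

\begin{proof}
(of Theorem \ref{t:glue}.) Start with $V_0$ and apply Proposition
\ref{p:step} repeatedly, with $j$ running through
\[
 0;\quad 1,0;\quad 2,1,0;\quad\dots\,.
\]
Each step is allowed. The round that begins with $p$ changes the type from
$\{0,\dots,p-1\}$ to $\{0,\dots,p\}$. If $d<\infty$, we stop at the type
$\{0,\dots,d-1\}$.

At the $r$-th step, first use Proposition \ref{p:simple} to replace $B_j$ by
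a block that is within $\epsilon_j/2$ of it in $C^r$ and satisfies
\eqr{e:simple}. Then take $k$ in Proposition \ref{p:step} so large that
$\|q_k\|_{C^r}<\epsilon_j/2$, and that the added function $F_r$ is supported
beyond $t=r$ and beyond all previous slabs. This gives a potential of the
required form. Solutions in $L^2(M)$ vanish at infinity, so \eqr{e:dim}
finishes the case $d<\infty$.

Suppose that $d=\infty$. At each stage we keep a basis of $\cD_0$ labeled by
the current type, where the solution with label $l$ lies in $\cD_l$. By
Proposition \ref{p:step}(2), at the $r$-th step we can replace it with an
element of the new $\cD_l$ within any given $\delta_r$ in $\|\cdot\|_l$. If
$j\geq1$, then the new $\cD_{j-1}$ and $\cD_j$ coincide by \eqr{e:dim}, and
we raise the label $j-1$ to $j$. If $j=0$, we complete the basis with a new
solution and give it the label $0$.

Linear independence of a finite set is an open condition in $L^2(M)$. We can
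therefore choose $\delta_r\leq2^{-r}$ inductively so that each basis stays
independent under the sum of all later changes. The label of each solution
goes up by one in every later round. Hence each solution converges in every
norm $\|\cdot\|_l$. The limits are independent, and they solve the equation
for $V$ because the potentials are eventually constant on compact sets. The
mean value inequality gives the pointwise decay.
\end{proof}

\section{Crossing the gaps of the cross-section}\label{s:gaps}

It remains to find paths across the gaps. For a smooth real $U$ on $N$, let
$\lambda_j(U)$ denote the eigenvalues of $-\Delta_N+U$. We say that $U$
\emph{closes the $j$-th gap} if $\lambda_{j-1}(U)=\lambda_j(U)$. Adding a
constant to $U$ does not affect this.

Along a segment $U_*+f(U-U_*)$, $0\leq f\leq1$, there is a real orthonormal
basis of eigenfunctions that depends analytically on $f$, as do its
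eigenvalues; see theorem VII.3.9 in \cite{K}. If the $j$-th gap is open for
$f<f_*$, then each of these branches stays on one side of the gap for
$f<f_*$. Consequently, at $f=f_*$ some lower branch has eigenvalue
$\lambda_{j-1}$ and some upper branch has eigenvalue $\lambda_j$.

\begin{Lem}\label{l:close}
If $U>0$ closes the $j$-th gap, then there is a real path across the $j$-th
gap with $U_s=U_*+f(s)(U-U_*)$, where $f$ is piecewise linear and
$0\leq f\leq1$.
\end{Lem}

\begin{proof}
Let $f_*$ be the first value at which the gap closes. Follow the lower
branch just described from $0$ to $f_*$. Rotate its eigenfunction into that
of the upper branch, inside their common eigenspace. Then follow the upper
branch back to $0$. All eigenvalues are positive because $U$ and $U_*$ are.
\end{proof}

\subsection{Complex potentials}
A complex potential can cross any gap at the cost of half its length.

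\begin{Lem}\label{l:complex}
Let $j\geq1$ and $g=\lambda_j-\lambda_{j-1}$. There is a complex path across
the $j$-th gap with $|U_s|\leq\max\{g/2,\max U_*\}$.
\end{Lem}

\begin{proof}
If $hU_*$ closes the $j$-th gap for some $h\in[0,1]$, apply Lemma
\ref{l:close} with $U=hU_*+(1-h)\min U_*$.

Otherwise $g>0$, and the gap stays open along the segment from $U_*$ to any
constant. Along the segment to $g/2$, choose a lower branch that ends at a
real eigenfunction $\varphi$ of $-\Delta_N$ with eigenvalue $\lambda_{j-1}$.
Along the segment to $-g/2$, choose an upper branch that ends at a real
eigenfunction $\tilde\varphi$ with eigenvalue $\lambda_j$. The eigenvalue is
positive along the first branch because the potential is positive, and it is
at least $\lambda_j-g/2>0$ along the second. Both end at the value
$z=(\lambda_{j-1}+\lambda_j)/2$. For $0\leq\tau\leq\pi/2$, set
\begin{equation}
 \psi=\cos\tau\,\varphi+i\sin\tau\,\tilde\varphi\,,\qquad
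 U=\frac g2\,\frac{\bar\psi}{\psi}\,.
\end{equation}
Since $-\Delta_N\psi=z\psi-\frac g2\bar\psi$, we have
$(-\Delta_N+U)\psi=z\psi$. The nodal sets of $\varphi$ and $\tilde\varphi$
have measure zero. Off them, $U$ is continuous in $\tau$, has modulus $g/2$,
and goes from $g/2$ to $-g/2$. This family joins the two branches into the
required path.
\end{proof}

\begin{proof}
(of Theorems \ref{t:main} and \ref{t:exact}.) The upper bounds were proven
in Section \ref{s:upper}. Let $N$ be the cross-section of an end, set
$d=m(N,K)$, and choose $U_*<K/4$. Then $\mu_0^2<K/4$, so Lemma \ref{l:well}
gives a $0$-critical block with $\sup|B_0-U_*|<K$. For $1\leq j<d$, the
$j$-th gap is shorter than $2K$. Lemma \ref{l:complex} and Proposition
\ref{p:slow} thus give a $j$-critical block with $\sup|B_j-U_*|<K$. Apply
Theorem \ref{t:glue} with $\epsilon_j=K-\sup|B_j-U_*|$. This gives a smooth
$V$ with $|V|\leq K$ and $\dim H_0(V)\geq m(N,K)$.
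\end{proof}

\subsection{Real potentials}

\begin{Pro}\label{p:real}
Let $N$ be the cross-section of an end. Suppose that every sufficiently high
gap is closed by a member of a uniformly bounded family of smooth real
functions on $N$. Then there is a smooth bounded real $V$ with
$\dim H_0(V)=\infty$. If the family is bounded in every $C^k(N)$, then each
derivative of $V$ can be taken to be bounded.
\end{Pro}

\begin{proof}
Add a constant to make the family positive. For large $j$, Lemma
\ref{l:close} and Proposition \ref{p:slow}, with $r=j$ and $\epsilon=1$,
give real $j$-critical blocks $B_j$. For the finitely many other $j$ we use
Lemma \ref{l:well}. The $B_j$ are uniformly bounded. Under the stronger
hypothesis, $\sup_j\|B_j\|_{C^k}<\infty$ for each $k$, since only finitely
many $j$ are less than $k$. Now apply Theorem \ref{t:glue} with $\FF=\RR$
and $\epsilon_j=1$.
\end{proof}

\begin{proof}
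(of Theorem \ref{t:real}.) We verify the hypothesis of Proposition
\ref{p:real}.

(1) Let $G$ bound the gaps of $N'$, and fix $l$ with $\lambda_l(N'')>2G+1$.
Choose smooth functions $\chi_0,\dots,\chi_l$ on $N''$ with disjoint
supports, each equal to one on some ball. Let $h>0$ be a smooth function
that equals one outside these balls and is so large inside them that
$\int h^2|\nabla\chi_i|^2<\int h^2\chi_i^2$ for each $i$. Set $F=\Delta h/h$,
and let $\kappa_i(s)$ be the eigenvalues of $-\Delta_{N''}+sF$. For $s=1$,
the ground state is $h$, and the quadratic form on $h\chi_i$ is
$\int h^2|\nabla\chi_i|^2$. Thus $\kappa_0(1)=0$ and $\kappa_l(1)<1$. So
$\kappa_l-\kappa_0$ changes by more than $2G$ on $[0,1]$.

We claim that, for every large $j$, some $sF$ with $s\in[0,1]$ closes the
$j$-th gap of $N$. Otherwise the midpoint $z(s)$ of this gap is continuous
and is never an eigenvalue. The eigenvalues on $N$ are the sums
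$\lambda_p(N')+\kappa_i(s)$. Hence, for $i=0$ and $i=l$, the function
$z(s)-\kappa_i(s)$ avoids the spectrum of $N'$. For large $j$ it is positive
at $s=0$, so it stays in one gap of $N'$ and changes by at most $G$. Then
$\kappa_l-\kappa_0$ changes by at most $2G$, a contradiction. The family
$\{sF\}$ is bounded in every $C^k$, so (1) follows.

(2) The eigenfunctions are $\e^{ik\cdot\theta}$, with $k$ in a lattice. Let
$G$ bound the gaps, and fix $s_0$ with
\begin{equation}\label{e:s0}
 s_0\lambda_1>(G+\lambda_1/2)(G+3\lambda_1/2)\,.
\end{equation}
Let $j$ be large. We may assume that $g=\lambda_j-\lambda_{j-1}>0$. Write
$\lambda_{j-1}=|p|^2$ and $\lambda_j=|k|^2$, with $p\cdot k\geq0$. We claim
that $2s\cos(2k\cdot\theta)$ closes the $j$-th gap for some $s\in[0,s_0]$.

The operator $A_s=-\Delta_N+2s\cos(2k\cdot\theta)$ preserves the closed span
of the functions $\e^{i(p+2lk)\cdot\theta}$, $l\in\ZZ$. Let $\eta_p(s)$ be
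its lowest eigenvalue there, and define $\eta_k(s)$ in the same way with $k$
in place of $p$. Then $\eta_p(0)\leq\lambda_{j-1}$ and
$\eta_k(0)=\lambda_j$. If the gap stayed open, continuity would give
$\eta_p(s_0)<\eta_k(s_0)$. The test function $\sin(k\cdot\theta)$ shows that
$\eta_k(s_0)\leq|k|^2-s_0$. So it suffices to prove that
$\eta_p(s_0)\geq|k|^2-s_0$.

On the first span, $A_{s_0}-|k|^2+s_0$ is a tridiagonal matrix with
off-diagonal entries $s_0$. Its diagonal entry is $s_0-g$ at $l=0$. At
$l=-1$ it is
\[
 s_0+g+2|p-k|^2\geq s_0+g+2\lambda_1\,,
\]
and for all other $l$ it is at least $3|k|^2$. In the quadratic form, use
\[
 2s_0|x_0x_1|\leq\frac{\lambda_1}2|x_0|^2+\frac{2s_0^2}{\lambda_1}|x_1|^2\,,
\]
and the same bound for $x_{-1}x_{-2}$. When $|k|$ is large, the form is then
bounded below by that of the matrix
\[
 \begin{pmatrix}s_0-g-\lambda_1/2&s_0\\
 s_0&s_0+g+3\lambda_1/2\end{pmatrix}
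\]
on $(x_0,x_{-1})$. Its trace is positive, and so is its determinant by
\eqr{e:s0}. This proves the claim and (2).
\end{proof}

\begin{proof}
(of Corollary \ref{c:tori}.) The eigenvalues of $\TT^n$ are the sums of $n$
squares. For $n\leq2$ these have density zero in the integers, so the gaps
are unbounded. For $n\geq3$ they include every positive integer that is $1$
or $2$ modulo $4$, so the gaps are bounded. Part (1) now follows from
Theorem \ref{t:main}(1) and Theorem \ref{t:real}(2). Part (2) follows from
part (1), Proposition \ref{p:t3}, and Theorem \ref{t:real}(1) applied to
$\TT^3\times\TT^{n-3}$.
\end{proof}

\section{Generic potentials have $H_0=\{0\}$}\label{s:generic}

As in \cite{CDM}, we perturb by a compactly supported non-negative function
and use Green's formula. Separability takes the place of their compactness
argument, which is where the gaps were used.

\begin{proof}
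(of Theorem \ref{t:generic}.) For each $s$ with $H_0(V+sf)\neq\{0\}$, choose
a nonzero real $u_s$ in this space. Both $u_s$ and $\nabla u_s$ tend to zero
at infinity, and the slices have constant volume. So Green's formula gives
\[
 (s-s')\int_Mf\,u_s\,u_{s'}=0\,.
\]
By unique continuation, $\int fu_s^2>0$. Thus the $u_s$ are nonzero and
orthogonal in the separable space $L^2(M,f\,d\mathrm{vol})$, and there are
only countably many of them.

Let $\mathcal V$ be either of the two Banach spaces of real potentials, and
let $\mathcal A\subset\mathcal V$ be the set where $H_0\neq\{0\}$. Let $M_T$
be as in Section \ref{s:upper}. Given positive integers $r_0,\dots,r_k$, let
$\mathcal A_{r_0\dots r_k}$ be the set of $V$ that have a solution with
\[
 \sup_M|u|=\max_{M_{r_0}}|u|=1\qquad\text{and}\qquad
 |u|\leq1/i\ \text{ off }M_{r_i}\text{ for }1\leq i\leq k\,.
\]
Elliptic estimates and the Arzel\`a--Ascoli theorem show that these sets are
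closed and that
\[
 \mathcal A=\bigcup_{(r_0,r_1,\dots)}\ \bigcap_{k\geq0}
 \mathcal A_{r_0\dots r_k}\,.
\]
This is the Souslin operation, which preserves the Baire property in any
topological space; see 29.14 in \cite{Ke}.

Write $\mathcal V=\mathcal V'\oplus\RR f$ with $\mathcal V'$ closed. If
$\mathcal A$ were not meager, it would be residual in a product of a
nonempty open subset of $\mathcal V'$ with an interval. By the
Kuratowski--Ulam theorem (theorem 15.1 in \cite{O}), it would then meet some
line $V+\RR f$ in a set that is residual in this interval. Such a set is
uncountable, which contradicts the first part.
\end{proof}

\end{document}
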